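\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\mathcal E}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of maximal regularity of the stress tensor]{A short proof of the maximal Sobolev regularity of the stress tensor in the symmetric gradient $p$-Laplace system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behn, Cianchi, Diening and Peng proved that, for an explicit range of $p$, the stress tensor of the symmetric gradient $p$-Laplace system belongs to $W^{1,2}_{\rm loc}$ whenever the right-hand side belongs to $L^2_{\rm loc}$. An elementary, self-contained proof of their theorem is given. It consists of one pointwise inequality, obtained by completing squares, and one approximation lemma on the torus. The resulting range of exponents is larger than theirs in every dimension.
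\end{abstract}

\maketitle

\section{Introduction and main result}\label{S:intro}

Let $\Omega\subset\R^n$ be open, $n\ge2$, and let $1<p<\infty$. We consider vector fields $u\colon\Omega\to\R^n$ solving
\begin{equation}\label{system}
  -\dv(\A_p(\eps u))=f\quad\text{in }\Omega,
\end{equation}
where $\eps u=\frac12(\nabla u+(\nabla u)^T)$ and $\A_p(\xi)=|\xi|^{p-2}\xi$, with $\A_p(0)=0$. Constitutive laws of this type occur in plasticity and in the theory of power-law fluids, and $\A_p(\eps u)$ is accordingly called the \emph{stress tensor}. The system prescribes only its divergence. The problem of maximal regularity is to decide whether $f\in L^2_{\rm loc}(\Omega)$ forces all of its first derivatives into $L^2_{\rm loc}(\Omega)$.

When $\eps u$ is replaced by the full gradient, Cianchi and Maz'ya gave a positive answer for equations with any $p>1$ \cite{CM18} and for systems with $p>\frac32$ \cite{CM19}. The latter bound was lowered to $2(2-\sqrt2)$ in \cite{BCDM22}. For \eqref{system}, the problem was first treated by Behn, Cianchi, Diening and Peng \cite{BCDP26}. They noted that the solution $(2x_1x_2,-x_1^2,0,\dots,0)$ of the homogeneous system rules out $p\le\frac32$. They also proved \cite[Theorem 1.2]{BCDP26} that the answer is positive for $p^-(n)<p<p^+(n)$, where
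\[
p^-(n)=\begin{cases}2-\frac{5}{2(4+\sqrt6)}&\text{if }n=2,\\[2pt] 2-\frac1{\sqrt{n+1}+1}&\text{if }n\ge3,\end{cases}
\qquad
p^+(n)=\begin{cases}\infty&\text{if }n\le7,\\ 2+\frac1{\sqrt{n+1}-1}&\text{if }n\ge8.\end{cases}
\]
Iandoli, Sciunzi, Spadaro and Vuono \cite[Theorem 1.2]{ISSV26} have since obtained the dimension-free range $-\frac1{\sqrt{12}+1}<p-2<\frac1{\sqrt{12}-1}$, which contains the previous one precisely when $n\ge11$. Their paper combines new weighted integral inequalities with the approximation scheme of \cite{BCDP26}.

The purpose of this note is to give a short proof of the theorem of \cite{BCDP26}. The argument covers all exponents between
\[
q^-(n)=2-\frac1{\sqrt{n/2+1}+1}
\qquad\text{and}\qquad
q^+(n)=\begin{cases}\infty&\text{if }n\le8,\\ 2+\frac1{\sqrt{n/2+1}-1}&\text{if }n\ge9.\end{cases}
\]
For every $n\ge2$ one has $\frac32<q^-(n)<p^-(n)$ and $q^+(n)\ge p^+(n)$; see Table \ref{table}. Thus the following statement includes that theorem. The notions of solution are recalled in Section \ref{S:solutions}.

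\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$n$&2&3&4&5&6&7&8&9\\ \hline\hline
$p^-(n)$&1.612&1.667&1.691&1.710&1.726&1.739&1.750&1.760\\ \hline
$q^-(n)$&1.586&1.613&1.634&1.652&1.667&1.680&1.691&1.701\\ \hline\hline
$p^+(n)$&$\infty$&$\infty$&$\infty$&$\infty$&$\infty$&$\infty$&2.500&2.462\\ \hline
$q^+(n)$&$\infty$&$\infty$&$\infty$&$\infty$&$\infty$&$\infty$&$\infty$&2.743\\ \hline
\end{tabular}
\medskip
\caption{The two ranges, rounded to three decimals.}\label{table}
\end{table}

\begin{theorem}\label{thm:main}
Let $q^-(n)<p<q^+(n)$ and $f\in L^2_{\rm loc}(\Omega)$. If $u$ is a local weak solution or a local approximable solution to \eqref{system}, then $\A_p(\eps u)\in W^{1,2}_{\rm loc}(\Omega)$. Moreover, whenever $B_{2R}\subset\subset\Omega$,
\begin{multline}\label{main}
R^{-1}\|\A_p(\eps u)\|_{L^2(B_R)}+\|\nabla(\A_p(\eps u))\|_{L^2(B_R)}\\
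\le c\big(\|f\|_{L^2(B_{2R})}+R^{-\frac n2-1}\|\A_p(\eps u)\|_{L^1(B_{2R})}\big),
\end{multline}
where $c$ depends only on $n$ and $p$.
\end{theorem}

This range is wider than that of \cite{ISSV26} for $n\le21$, and narrower for $n\ge23$.

As in \cite{BCDP26}, we prove an a priori estimate for laws $a(|\xi|)\xi$ whose energy has quadratic growth, and then pass to the limit. The estimate comes from testing the relation $\Delta\eps v=\eps\Delta v$ with
\[
a(|\eps v|)^2\big(\eps v+\kappa(\dv v)I\big).
\]
The underlying computation is due to \cite[Section 3]{BCDP26}: the values $\kappa=0$ and $\kappa=\frac12$ correspond to the two pointwise identities of that paper, and our treatment of $\kappa=0$ for $p\geq2$ and $n\le7$ is theirs. What we add is the choice $\kappa=\frac16$. It halves the error term, and makes a separate analysis of the plane unnecessary. Since only two derivatives of $v$ appear, the coefficient $a$ can be a plain truncation of $t^{p-2}$, as used in \cite{DFTW20} for numerical purposes.

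The main simplification concerns the passage to the limit. In \cite{BCDP26}, Dirichlet problems are solved in which the operator, the boundary values and the right-hand side are regularized, and these regularizations are removed one after another. That scheme relies on Korn and Poincar\'e inequalities in Orlicz spaces, on shifted Young functions, and on compactness in Nikolskii spaces. We move the solution to a torus instead, \emph{mollify its stress}, and truncate the law at a level above the mollified data. There are then no boundary values, and the approximating solutions belong to $W^{2,2}$ by translation invariance. Their stresses converge in $L^1$ by a pointwise monotonicity argument, of the kind introduced by Leray and Lions \cite{LL65}, which is the same for $p<2$ and $p\ge2$. Only textbook facts on Sobolev spaces and convex minimization are needed. In particular, we use no regularity theorem for elliptic systems, and Korn's inequality enters only through its elementary $L^2$ form.

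Section \ref{S:pointwise} contains the pointwise inequality, and Section \ref{S:solutions} the definitions of solution. The a priori estimate and the approximation lemma are proved in Section \ref{S:quadratic}. They are put together in Section \ref{S:proof}.

\section{A pointwise differential inequality}\label{S:pointwise}

From now on $q^-(n)<p<q^+(n)$, and $c$ denotes constants depending only on $n$ and $p$. A dot stands for the Euclidean product of vectors, matrices or tensors, and the divergence of a matrix field is taken row by row. We set
\[
\kappa=0\quad\text{if $n\le8$ and $p\ge2$},\qquad\qquad \kappa=\tfrac16\quad\text{otherwise}.
\]
In the second case the assumption on $p$ gives $\sqrt{n/2+1}\,|p-2|<p-1$. After squaring, this reads
\begin{equation}\label{range}
1+2(p-2)-\tfrac n2(p-2)^2>0.
\end{equation}

For $L>1$, define the truncated law by
\[
a_L(t)=\big(\min\{\max\{t,1/L\},L\}\big)^{p-2},\qquad \A_{p,L}(\xi)=a_L(|\xi|)\xi .
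\]
Given $v\in W^{2,2}(B_2;\R^n)$, we abbreviate
\begin{equation}\label{notation}
E=\eps v,\qquad a=a_L(|E|),\qquad \tau=aE,\qquad S=a^2\big(E+\kappa(\dv v)I\big).
\end{equation}
The function $|E|$ belongs to $W^{1,2}(B_2)$, with $|E|\,\partial_j|E|=E\cdot\partial_jE$ and $|\nabla|E||\le|\nabla E|$. Since $a_L$ is bounded, Lipschitz and piecewise $C^1$, the chain rule for scalar functions \cite[Theorem 7.8]{GT01} shows that $a\in W^{1,2}(B_2)\cap L^\infty(B_2)$ and
\begin{equation}\label{chain}
|E|\,\nabla a=\theta\, a\,\nabla|E|\quad\text{a.e.},\qquad\text{where}\quad\theta=(p-2)\mathbf 1_{\{1/L<|E|<L\}}.
\end{equation}
By the product rule, it follows that $\tau,S\in W^{1,2}(B_2)$ and
\begin{equation}\label{gradtau}
|\nabla\tau|\le(1+|p-2|)\,a|\nabla E|.
\end{equation}

\begin{lemma}[Pointwise inequality]\label{lem:pointwise}
There exists $\gamma=\gamma(n,p)>0$ such that, for every $L>1$ and every $v\in W^{2,2}(B_2;\R^n)$,
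\begin{equation}\label{pointwise}
\nabla E\cdot\nabla S-\Delta v\cdot\dv S+2a\,\Delta v\cdot\dv\tau\ \ge\ \gamma\,a^2|\nabla E|^2\quad\text{a.e.\ in }B_2.
\end{equation}
\end{lemma}

\begin{proof}
Put $X=\Delta v$, $Y=\nabla\dv v$ and $Z=(\dv v)\nabla a/a$. Then $X+Y=2\dv E$. As $\dv v$ is the trace of $E$, the Cauchy--Schwarz inequality and \eqref{chain} give
\begin{equation}\label{YZ}
|Y|^2\le n|\nabla E|^2,\qquad |Z|^2\le n\theta^2|\nabla|E||^2.
\end{equation}
By the product rule and \eqref{chain}, with $\phi=a^2\dv v$,
\begin{align*}
\nabla E\cdot\nabla(a^2E)&=a^2\big(|\nabla E|^2+2\theta|\nabla|E||^2\big),\\
2a\dv(aE)-\dv(a^2E)&=a^2\dv E=\tfrac12a^2(X+Y),\\
\nabla E\cdot\nabla(\phi I)-X\cdot\dv(\phi I)&=(Y-X)\cdot\nabla\phi=a^2(Y-X)\cdot(Y+2Z).
\end{align*}
Hence the left-hand side of \eqref{pointwise} equals $a^2Q$, where
\[
Q=|\nabla E|^2+2\theta|\nabla|E||^2+\tfrac12X\cdot(X+Y)+\kappa\,(Y-X)\cdot(Y+2Z).
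\]

If $\kappa=\frac16$, we complete the squares and use \eqref{YZ}:
\begin{align*}
Q&=|\nabla E|^2+2\theta|\nabla|E||^2+\tfrac19|2X+Y|^2+\tfrac1{18}|Y-X+3Z|^2-\tfrac12|Z|^2\\
&\ge|\nabla E|^2+\big(2\theta-\tfrac n2\theta^2\big)|\nabla|E||^2
\ \ge\ \min\big\{1,\,1+2\theta-\tfrac n2\theta^2\big\}|\nabla E|^2 .
\end{align*}
Since $\theta$ takes only the values $0$ and $p-2$, the conclusion follows from \eqref{range}.

If $\kappa=0$, then $\theta\ge0$, and so
\[
Q\ge|\nabla E|^2-\tfrac18|Y|^2+\tfrac18|2X+Y|^2 .
\]
For $n\le7$ the right-hand side is at least $\frac18|\nabla E|^2$, by \eqref{YZ}. For $n=8$ it equals
\[
\sum_{j=1}^8\big|\partial_jE-\tfrac18Y_jI\big|^2+\tfrac18|4\dv E-Y|^2,
\]
which is a positive definite quadratic form in $\nabla E$. Indeed, if it vanishes, then $\dv E$ equals both $\frac18Y$ and $\frac14Y$, whence $Y=0$ and $\nabla E=0$.
\end{proof}

\section{Weak and approximable solutions}\label{S:solutions}

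Let $f\in L^2_{\rm loc}(\Omega)$. By a \emph{local weak solution} to \eqref{system} we mean a function $u\in W^{1,p}_{\rm loc}(\Omega;\R^n)$ such that
\[
\int_\Omega\A_p(\eps u)\cdot\eps\varphi\,dx=\int_\Omega f\cdot\varphi\,dx\qquad\text{for all }\varphi\in C_c^\infty(\Omega;\R^n).
\]
Every local weak solution in the sense of \cite{BCDP26} has this property.

The next definition is that of \cite[Section 5]{BCDP26}. Let $u$ be approximately differentiable a.e.\ in $\Omega$, write $\eps u$ for the symmetric part of its approximate gradient, and suppose that $\A_p(\eps u)\in L^1_{\rm loc}(\Omega)$. Then $u$ is a \emph{local approximable solution} if the following holds for each open set $\Omega'\subset\subset\Omega$. There are $f_k\in C^\infty(\Omega)$ with $f_k\to f$ in $L^2_{\rm loc}(\Omega)$, and local weak solutions $u_k$ to $-\dv(\A_p(\eps u_k))=f_k$ in $\Omega'$, such that $u_k\to u$ and $\eps u_k\to\eps u$ a.e.\ in $\Omega'$, and
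\[
\int_{\Omega'}|\A_p(\eps u_k)|\,dx\to\int_{\Omega'}|\A_p(\eps u)|\,dx .
\]
Fatou's lemma, applied to $|\A_p(\eps u_k)|+|\A_p(\eps u)|-|\A_p(\eps u_k)-\A_p(\eps u)|$, then gives
\begin{equation}\label{L1}
\A_p(\eps u_k)\to\A_p(\eps u)\quad\text{in }L^1(\Omega').
\end{equation}

\section{Systems with quadratic growth}\label{S:quadratic}

We first integrate the pointwise inequality. The constant obtained does not depend on the truncation level.

\begin{lemma}[A priori estimate]\label{lem:apriori}
Let $L>1$, $v\in W^{2,2}(B_2;\R^n)$ and $\tau=\A_{p,L}(\eps v)$. Then
\begin{equation}\label{apriori}
\|\tau\|_{W^{1,2}(B_1)}\le c\big(\|\dv\tau\|_{L^2(B_2)}+\|\tau\|_{L^1(B_2)}\big).
\end{equation}
\end{lemma}

\begin{proof}
We keep the notation \eqref{notation}. Integrals and norms are taken over $B_2$. For every symmetric matrix field $\Psi\in W^{1,2}_0(B_2)$,
\begin{equation}\label{commute}
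\int\big(\nabla E\cdot\nabla\Psi-\Delta v\cdot\dv\Psi\big)\,dx=0 .
\end{equation}
For $\Psi\in C_c^\infty(B_2)$ this is the identity $\Delta\eps v=\eps\Delta v$ between distributions, and the general case follows by density.

Fix $\psi\in C_c^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ on $B_1$, and let $\eta=\psi^{n+1}$. Multiply \eqref{pointwise} by $\eta^2$, integrate, and use \eqref{commute} with $\Psi=\eta^2S$. Since $|S|\le c\,a|\tau|$ and $|\Delta v|=|2\dv E-\nabla\dv v|\le c|\nabla E|$, we obtain
\[
\gamma\int\eta^2a^2|\nabla E|^2\,dx\le c\int\eta\,a|\nabla E|\,\big(|\dv\tau|+|\nabla\eta||\tau|\big)\,dx .
\]
The Cauchy--Schwarz inequality and \eqref{gradtau} now yield
\begin{equation}\label{cacc}
\|\nabla(\eta\tau)\|_{L^2}\le c\big(\|\dv\tau\|_{L^2}+\big\||\nabla\eta|\,\tau\big\|_{L^2}\big).
\end{equation}
The last term is removed by a standard interpolation. The choice of $\eta$ ensures that $|\nabla\eta||\tau|\le c\,|\eta\tau|^{\frac n{n+1}}|\tau|^{\frac1{n+1}}$. Hence, by the H\"older and Sobolev inequalities,
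\[
\big\||\nabla\eta|\,\tau\big\|_{L^2}
\le c\,\|\eta\tau\|_{L^{2n/(n-1)}}^{\frac n{n+1}}\|\tau\|_{L^1}^{\frac1{n+1}}
\le c\,\|\nabla(\eta\tau)\|_{L^2}^{\frac n{n+1}}\|\tau\|_{L^1}^{\frac1{n+1}} .
\]
Insert this into \eqref{cacc} and absorb the finite quantity $\|\nabla(\eta\tau)\|_{L^2}$ by Young's inequality. Poincar\'e's inequality for $\eta\tau$ then gives \eqref{apriori}.
\end{proof}

We next solve the truncated system on the torus $\T=\R^n/(6\mathbb Z)^n$. The map $\A_{p,L}$ is continuous, and is the gradient of $\Phi_L(\xi)=\int_0^{|\xi|}a_L(t)t\,dt$. Off the spheres $|\xi|=1/L$ and $|\xi|=L$, its differential is symmetric, and each eigenvalue equals $a_L(|\xi|)$ or $(p-1)a_L(|\xi|)$. Integrating along segments, we see that $\A_{p,L}$ is Lipschitz continuous and that
\begin{equation}\label{monotone}
(\A_{p,L}(\xi)-\A_{p,L}(\zeta))\cdot(\xi-\zeta)\ge\lambda|\xi-\zeta|^2\qquad\text{for }\xi,\zeta\in\R^{n\times n},
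\end{equation}
with some $\lambda=\lambda(p,L)>0$.

\begin{lemma}[Periodic solutions]\label{lem:periodic}
For every $L>1$ and every smooth symmetric matrix field $F$ on $\T$, there exists $v\in W^{2,2}(\T;\R^n)$ such that
\begin{equation}\label{periodic}
\int_\T(\A_{p,L}(\eps v)-F)\cdot\eps\varphi\,dx=0\qquad\text{for all }\varphi\in W^{1,2}(\T;\R^n).
\end{equation}
In particular, $\dv(\A_{p,L}(\eps v))=\dv F$.
\end{lemma}

\begin{proof}
All norms are those of $L^2(\T)$. Integration by parts and density give
\begin{equation}\label{korn}
2\|\eps\varphi\|^2=\|\nabla\varphi\|^2+\|\dv\varphi\|^2\qquad\text{for }\varphi\in W^{1,2}(\T;\R^n).
\end{equation}
Thus the continuous convex functional $\int_\T(\Phi_L(\eps v)-F\cdot\eps v)\,dx$ is coercive on the functions in $W^{1,2}(\T;\R^n)$ with zero mean. It has a minimizer $v$, and \eqref{periodic} is its Euler--Lagrange equation.

Second derivatives are provided by Nirenberg's method of translations. The function $v_h=v(\cdot+h)$ solves \eqref{periodic} with datum $F_h=F(\cdot+h)$. Subtract the two equations and choose $\varphi=v_h-v$. By \eqref{monotone},
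\[
\lambda\|\eps(v_h-v)\|\le\|F_h-F\|\le|h|\,\|\nabla F\| .
\]
In view of \eqref{korn}, the difference quotients of $\nabla v$ are bounded in $L^2(\T)$. Hence $v\in W^{2,2}(\T;\R^n)$.
\end{proof}

The last lemma shows that the stress of any periodic $W^{1,p}$ function is a limit of stresses to which Lemma \ref{lem:apriori} applies, and whose divergence is known exactly.

\begin{lemma}[Approximation of the stress]\label{lem:approx}
Let $w\in W^{1,p}(\T;\R^n)$ and $\sigma=\A_p(\eps w)$. There exist standard mollifiers $\rho_k$ with radii tending to $0$, numbers $L_k>1$ and functions $v_k\in W^{2,2}(\T;\R^n)$ such that the fields $\tau_k=\A_{p,L_k}(\eps v_k)$ satisfy
\[
\dv\tau_k=\rho_k*\dv\sigma\qquad\text{and}\qquad\tau_k\to\sigma\quad\text{in }L^1(\T).
\]
\end{lemma}

\begin{proof}
Take any standard mollifiers $\rho_k$ with radii tending to $0$, and set
\[
w_k=\rho_k*w,\qquad\sigma_k=\rho_k*\sigma,\qquad m_k=16\big(1+|\eps w_k|+|\sigma_k|^{\frac1{p-1}}\big).
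\]
Then $\eps w_k\to\eps w$ in $L^p(\T)$ and $\sigma_k\to\sigma$ in $L^{p/(p-1)}(\T)$. Passing to a subsequence, we may assume that both sequences converge a.e.\ and that $m_k\le m$ for some $m\in L^p(\T)$. Choose
\[
L_k=k+\max_\T m_k,
\]
and write $A_k=\A_{p,L_k}$. Since $|A_k(\xi)-\A_p(\xi)|\le L_k^{1-p}$ for $|\xi|\le L_k$, we have $A_k\to\A_p$ locally uniformly.

Let $v_k$ be given by Lemma \ref{lem:periodic} with $L=L_k$ and $F=\sigma_k$. Then $\dv\tau_k=\rho_k*\dv\sigma$. The choice $\varphi=v_k-w_k$ in \eqref{periodic} shows that
\begin{equation}\label{zero}
\int_\T g_k\,dx=0,\qquad\text{where}\quad g_k=(\tau_k-\sigma_k)\cdot(\eps v_k-\eps w_k).
\end{equation}

We bound $g_k$ from below at each point. Observe that $|A_k(\xi)|$ is an increasing function of $|\xi|$, which equals $m_k^{p-1}$ when $|\xi|=m_k$. Moreover, as $p>\frac32$,
\[
|\eps w_k|\le\tfrac1{16}m_k,\qquad|\sigma_k|\le\tfrac14m_k^{p-1},\qquad m_k^{p-1}\ge4 .
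\]
Where $|\eps v_k|>m_k$, we therefore have $|\eps w_k|\le\frac1{16}|\eps v_k|$ and $|\sigma_k|\le\frac14|\tau_k|$, and both $|\tau_k|$ and $|\eps v_k|$ are at least $4$. Since $\tau_k\cdot\eps v_k=|\tau_k||\eps v_k|$, at such points
\[
g_k\ge\tfrac12|\tau_k||\eps v_k|\ge|\tau_k|+|\eps v_k| .
\]
Where $|\eps v_k|\le m_k$, we have $|\tau_k|\le m^{p-1}$, and the monotonicity of $A_k$ gives
\[
g_k\ge(A_k(\eps w_k)-\sigma_k)\cdot(\eps v_k-\eps w_k)\ge-2m\,|A_k(\eps w_k)-\sigma_k| .
\]
Writing $g_k^-=\max\{-g_k,0\}$, we conclude that a.e.\ in $\T$
\begin{gather}
g_k^-\le2m\,|A_k(\eps w_k)-\sigma_k|\le4m^p,\label{negative}\\
|\tau_k|+|\eps v_k|\le m^{p-1}+m+|g_k| .\label{majorant}
\end{gather}

Now $A_k(\eps w_k)-\sigma_k\to\A_p(\eps w)-\sigma=0$ a.e. Hence \eqref{zero}, \eqref{negative} and dominated convergence imply that
\[
\int_\T|g_k|\,dx=2\int_\T g_k^-\,dx\to0 .
\]
Pass to a further subsequence for which $\sum_k|g_k|\in L^1(\T)$. Then $g_k\to0$ a.e., and by \eqref{majorant} the sequence $|\tau_k|+|\eps v_k|$ has an integrable majorant. In particular, for a.e.\ $x$ the sequence $\eps v_k(x)$ is bounded, and each of its cluster points $\xi$ satisfies
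\[
\big(\A_p(\xi)-\A_p(\eps w(x))\big)\cdot\big(\xi-\eps w(x)\big)=0 .
\]
This forces $\xi=\eps w(x)$, because $\A_p$ is the gradient of the strictly convex function $|\xi|^p/p$. Thus $\eps v_k\to\eps w$ a.e., and so $\tau_k\to\sigma$ a.e. By dominated convergence, $\tau_k\to\sigma$ in $L^1(\T)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x_0$ be the center of $B_R$. Replacing $u$ and $f$ by $R^{-1}u(x_0+R\,\cdot)$ and $Rf(x_0+R\,\cdot)$ preserves both notions of solution, as well as the inequality \eqref{main}. So we may assume that $B_R$ is the unit ball centered at $0$. It then suffices to find matrix fields $\tau_k$ which satisfy \eqref{apriori}, with $c=c(n,p)$, and
\begin{equation}\label{goal}
\tau_k\to\A_p(\eps u)\quad\text{in }L^1(B_2),\qquad-\dv\tau_k\to f\quad\text{in }L^2(B_2).
\end{equation}
Indeed, such a sequence is bounded in $W^{1,2}(B_1)$, and hence converges weakly in that space to $\A_p(\eps u)$. The inequality \eqref{main} follows by the weak lower semicontinuity of the norm. Since the ball is arbitrary, $\A_p(\eps u)\in W^{1,2}_{\rm loc}(\Omega)$.

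\smallskip\noindent
\textbf{Step 1:} \emph{weak solutions.}
Choose $\chi\in C_c^\infty(\Omega\cap B_3)$ equal to $1$ in a neighborhood of $\overline{B_2}$. Extend $\chi u$ by zero to $(-3,3)^n$, and then periodically, to a function $w\in W^{1,p}(\T;\R^n)$. Let $\tau_k$ be the fields associated with $w$ by Lemma \ref{lem:approx}. They satisfy \eqref{apriori} by Lemma \ref{lem:apriori}. Since $w=u$ near $\overline{B_2}$, they converge to $\A_p(\eps u)$ in $L^1(B_2)$, and $-\dv\tau_k=\rho_k*f$ in $B_2$ for large $k$. Thus \eqref{goal} holds.

\smallskip\noindent
\textbf{Step 2:} \emph{approximable solutions.}
Choose an open set $\Omega'$ with $B_2\subset\subset\Omega'\subset\subset\Omega$, and let $u_k$ and $f_k$ be as in Section \ref{S:solutions}. By Step 1, applied in $\Omega'$, the fields $\tau_k=\A_p(\eps u_k)$ satisfy \eqref{apriori}. They also satisfy \eqref{goal}, by \eqref{L1} and because $-\dv\tau_k=f_k\to f$ in $L^2(B_2)$.
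\end{proof}

\end{document}
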